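\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\tB}{\widetilde{\mathfrak{B}}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fM}{\mathfrak{M}^{rtf}_{g,n}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Qb}{\overline{Q}}
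\newcommand{\Rb}{\overline{R}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vv}{\mathrm{virt}}

\title{A strong factorization between\\ stable maps and stable quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We factor the rational map from the Kontsevich space of stable maps to a Grassmannian to the space of stable quotients, in every genus and degree. We interpolate between the two spaces by proper moduli spaces indexed by partitions, and show that consecutive ones differ by a weighted flip. We then show that all the flips are resolved by a single space, which is an iterated weighted blow-up of both ends. In genus zero this space is smooth with normal crossings boundary. In higher genus it is a fiber of a smooth stack with the same properties. As applications, we determine which stable maps and stable quotients of genus zero are limits of a common family, and we show that Manolache's space of map-quotients in general has no absolute perfect obstruction theory of the expected rank.
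\end{abstract}
\tableofcontents

\section{Introduction}
Maps from smooth pointed curves to the Grassmannian $\G(k,r)$ can be allowed to degenerate in two ways. In the Kontsevich space they grow rational tails, and in the space of stable quotients of Marian--Oprea--Pandharipande \cite{mop} they acquire base points. For $k=1$ the first space maps to the second. For $k>1$ there is in general only a rational map \cite{pr,man}. The aim of this paper is to write this rational map as a sequence of explicit weighted blow-ups followed by a sequence of explicit weighted blow-downs. The main point is that the blow-ups on the side of stable maps come from the stack of vector bundles, while the centers on the side of stable quotients are smooth over that stack. The two kinds of centers are therefore always transverse.

We work over $\C$ and fix integers with $0<k<r$, $d>0$ and $2g-2+n\geq 0$. We abbreviate $\Mb=\Mb_{g,n}(\G(k,r),d)$ and $\Qb=\Qb_{g,n}(\G(k,r),d)$.

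\subsection{Between stable maps and stable quotients}
\paragraph{Tails and base points.} Let $C$ be an $n$-pointed prestable curve of genus $g$. A \emph{tail} is a connected subcurve of arithmetic genus zero which has no markings and meets the rest of $C$ in one node. Contracting all tails gives the \emph{core} $\hat C$. We denote by $\fM$ the stack of curves without tails.

Let $\EE$ be a bundle of rank $r$ on $C$ which is trivial on the tails. By a \emph{quotient of $\EE$} we mean a map $\sigma:S\to\EE$ from a bundle of rank $k$ and degree $-d$ which is injective on fibers outside finitely many smooth unmarked points. These are the \emph{base points}. The \emph{degree} of a subcurve is the degree of $S^\vee$ on it.

A partition is a sequence of integers $\mu=(\mu_1\geq\dots\geq\mu_k\geq0)$, and its size is $|\mu|=\sum\mu_j$. An irreducible tail $E$ has \emph{type} $\mu$ if $S|_E\simeq\bigoplus\OO(-\mu_j)$. A base point with local coordinate $x$ has \emph{type} $\mu$ if the torsion of $\EE/S$ there is $\bigoplus\C[x]/(x^{\mu_j})$.

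\paragraph{Stability conditions indexed by partitions.} List the nonzero partitions of size at most $d$ as $\lambda^1,\dots,\lambda^N$, by increasing size and, within each size, in decreasing lexicographic order.

\begin{definition}\label{stab}
Let $0\leq i\leq N$. A quotient of $\OO^{\oplus r}$ is \emph{$i$-stable} if
\begin{enumerate}
\item every rational component with at most two special points has positive degree,
\item the type of every base point is one of $\lambda^1,\dots,\lambda^i$,
\item the type of every irreducible tail is one of $\lambda^{i+1},\dots,\lambda^N$.
\end{enumerate}
We denote the stack of $i$-stable quotients by $\Qb^i$.
\end{definition}
We have $\Qb^0=\Mb$ and $\Qb^N=\Qb$. When $\lambda^i$ is the last partition of its size, $\Qb^i$ is one of Toda's spaces of $\epsilon$-stable quotients \cite{toda}.

\paragraph{Deforming the trivial bundle.} In positive genus these spaces can be very singular. They become smooth if $\OO^{\oplus r}$ is allowed to deform. Let $\fE$ be the smooth stack of curves without tails equipped with a bundle of rank $r$ and degree zero, and let $\iota:\fM\to\fE$ be given by the trivial bundle. We will define smooth stacks $\fQ^i\to\fE$ whose pull-backs along $\iota$ are the $\Qb^i$. In genus zero $\iota$ is smooth, so the blow-up statements below hold for the $\Qb^i$ themselves.

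\paragraph{Weighted blow-ups.} Let $\G_m$ act on a nonzero vector space $V$ with positive weights. The weighted blow-up of the origin is
\[
\widetilde V=[(V\setminus0)\times\A^1/\G_m]\to V,\qquad (v,z)\mapsto z\cdot v,
\]
where $w\in\G_m$ acts by $(w\cdot v,w^{-1}z)$. A morphism to a smooth stack $\mathfrak X$ will be called a \emph{weighted blow-up with normal space $V$} if $\mathfrak X$ has a smooth cover by schemes $W$, with smooth maps $W\to V^m$ for various $m\geq0$, over which it is the pull-back of $\widetilde V^m\to V^m$. Such a morphism is proper and birational, and its source is smooth. Note that the center may cross itself transversally, in which case each branch is blown up separately. We need this because a curve can have several tails of the same type.

\subsection{The resolution}
To a partition $\mu$ we attach two weighted vector spaces. The weights of $V^+_\mu$ are
\begin{equation}\label{wplus}
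\{1\}\ \sqcup\ \bigsqcup_{j<l}\{1,\dots,\mu_j-\mu_l-1\}.
\end{equation}
The weights of $V^-_\mu$ form the difference of multisets
\begin{equation}\label{wminus}
\Big(\bigsqcup_j\{1,\dots,\mu_j\}\Big)^{\sqcup r}\ \setminus\ \Big(\{1\}\sqcup\bigsqcup_{j<l}\{1,\dots,\mu_j-\mu_l\}\Big).
\end{equation}

\begin{theorem}\label{main}
\begin{enumerate}
\item Each $\Qb^i$ is a proper Deligne--Mumford stack with a perfect obstruction theory.
\item For $1\leq i\leq N$ and $\mu=\lambda^i$ there is a diagram of smooth stacks over $\fE$
\[
\xymatrix{&\fR_i\ar[ld]_{c}\ar[rd]^{c'}\\ \fQ^{i-1}&&\fQ^i.}
\]
Here $c$ is a weighted blow-up of the locus of tails of type $\mu$, with normal space $V^+_\mu$, and $c'$ is a weighted blow-up of the locus of base points of type $\mu$, with normal space $V^-_\mu$.
\item The stack $\fR=\fR_1\times_{\fQ^1}\fR_2\times_{\fQ^2}\dots\times_{\fQ^{N-1}}\fR_N$ is smooth. Both projections $\fR\to\fQ^0$ and $\fR\to\fQ^N$ are compositions of $N$ weighted blow-ups. The locus of singular curves in $\fQ^0$ has a normal crossings divisor as its preimage.
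\item The pull-back $\Rb$ of $\fR$ along $\iota$ is a proper Deligne--Mumford stack with a perfect obstruction theory. Its projections $c_1:\Rb\to\Mb$ and $c_2:\Rb\to\Qb$ satisfy
\[
c_{1*}[\Rb]^{\vv}=[\Mb]^{\vv},\qquad c_{2*}[\Rb]^{\vv}=[\Qb]^{\vv}.
\]
\end{enumerate}
\end{theorem}

In Section \ref{bundles} we blow up the stack of bundles along the locus of tails of type $\mu$. We show that the result maps smoothly to the stack of bundles without such tails.

In Section \ref{quotients} we pull this blow-up back to $\fQ^{i-1}$, and prove that it is also a blow-up of $\fQ^i$. The properness of $\Qb^i$ is deduced from this.

In Section \ref{comparison} we complete the proof of Theorem \ref{main} and give two applications. Theorem \ref{limits} determines the stable quotients which correspond to a given stable map. If all the tails are irreducible, they are parametrized by a product of affine Schubert varieties. Proposition \ref{nonlci} shows that the space of map-quotients of \cite{man} need not have an absolute perfect obstruction theory of the expected rank. The existence of such a theory was left open there.

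\paragraph{Relation to other works.} Popa and Roth \cite{pr} proved that for a fixed curve the rational map from stable maps to the Quot scheme is defined where the tails are balanced, and that it does not extend in general. Manolache \cite{man} dominated $\Mb$ and $\Qb$ by a graph closure $\overline{MQ}$ pulled back from the stack of bundles. We take the idea of working over that stack from her paper. For $k=1$ each $c$ is an isomorphism, and in genus zero we recover the kind of factorization found by Musta\c{t}\u{a} and Musta\c{t}\u{a} \cite{mm}. Birational models for Grassmannians in genus zero and low degree were studied by Chen and Coskun \cite{cc}. Stephens \cite{ste} has studied the walls of $\epsilon$-stability by means of Artin stacks containing the spaces on both sides.

The equality of invariants implied by part (4) is due to \cite{mop}. It was extended in \cite{toda}, and Zhou \cite{zhou} proved the wall-crossing formula for the general GIT quotients of \cite{ckm}. What is new here is the factorization of the spaces. Our argument uses the positivity of $S^\vee$ on tails, and we do not treat general GIT quotients.

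Three further ingredients are borrowed. Deforming the ambient bundle is a familiar device for Quot schemes \cite{pr,mo}. Partitions index the loci fixed by rotation in Quot schemes of $\pp^1$ \cite{bck}. The local model of a single flip is the standard one from variation of GIT \cite{th}.

\section{Moduli of bundles}\label{bundles}
\subsection{Bundles on curves with tails}
The stack of pairs $(C,S)$, with $S$ of rank $k$ and degree $-d$, is algebraic and smooth over the stack of prestable curves. By the \emph{weight} of a component of $\hat C$ we mean its degree plus the degrees of the maximal tails attached to it.

\begin{definition}
Let $\fB_i$ be the stack of pairs $(C,S)$ such that
\begin{enumerate}
\item all weights are nonnegative, and rational components of $\hat C$ with two special points have positive weight,
\item $S^\vee$ is nef on each component of a tail, and such a component has positive degree if it contains at most two nodes,
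\item all tails have degree at most $d$, and irreducible tails have types among $\lambda^{i+1},\dots,\lambda^N$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{open}
The stack $\fB_i$ is open in the stack of all pairs, and hence smooth. For an object of $\fB_{i-1}$, every tail has degree at least $|\lambda^i|$. The tails of degree $|\lambda^i|$ are irreducible and pairwise disjoint, and having type $\lambda^i$ is a closed condition on them.
\end{lemma}
\begin{proof}
The conditions are constructible, so we check that they pass from a special fiber to a general one. Tails specialize to tails, and on a tree of rational curves nefness is equivalent to global generation. This settles everything except the condition on types.

By condition (2), a reducible tail contains an irreducible tail of strictly smaller degree. So if an irreducible tail becomes reducible, its type comes later in our list than the type of some tail of the special fiber. If it stays irreducible, its type can only go up in the dominance order, that is, move earlier in the list. This proves openness, and also the statements about degrees, irreducibility and closedness. Two irreducible tails can only meet if $g=n=0$.
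\end{proof}

\begin{notation}
Until Section \ref{comparison} we fix $i\geq1$ and put $\mu=\lambda^i$, $e=|\mu|$ and $V^\pm=V^\pm_\mu$. The stack $\mathfrak Z$ of objects of $\fB_{i-1}$ with a chosen tail of degree $e$ is the normalization of a normal crossings divisor in $\fB_{i-1}$. We write $p:C\to C^c$ for the contraction of all tails of degree $e$. On the universal curve, $p$ is the blow-up of $\mathfrak Z\subset C^c$. Since $S^\vee$ has no $H^1$ on tails, $p_*S^\vee$ is flat over the base and commutes with base change.
\end{notation}

\subsection{Lattices and charts}
We recall some standard facts on the affine Grassmannian \cite[\S2.1]{zhu}. The lattices $\Lambda\subset\C[[u]]^k$ with quotient $\bigoplus\C[u]/(u^{\mu_j})$ form a smooth variety $\Gr^\mu$ of dimension $\sum_{j<l}(\mu_j-\mu_l)$. It is a $GL_k$-equivariant affine bundle over a partial flag variety. Let $N_\mu$ be the fiber through $u^\mu\C[[u]]^k$, where $u^\mu=\mathrm{diag}(u^{\mu_j})$. It is closed in $\Gr^\mu$. It is also an Iwahori orbit, so its closure $\overline N_\mu$ in the affine Grassmannian is an affine Schubert variety. Coordinates $A=(A_{jls})$ on $N_\mu$ are given by
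\[
\Lambda_A=n_A(u)\,u^\mu\,\C[[u]]^k,\qquad n_A(u)=1+\sum_{j<l}\ \sum_{0<s<\mu_j-\mu_l}A_{jls}\,u^s\,\epsilon_{jl},
\]
where the $\epsilon_{jl}$ are the matrix units. We give $A_{jls}$ weight $s$, so that
\begin{equation}\label{homog}
n_{w\cdot A}(u)=n_A(wu).
\end{equation}
Adding a coordinate $t$ of weight one, we identify $V^+$ with the space of pairs $v=(t,A)$.

\begin{lemma}\label{versal}
Let $S_A\subset\OO_{\pp^1}^{\oplus k}$ be the subsheaf defined by $\Lambda_A$ at $u=0$. The family $S_A$ is a miniversal deformation of $S_0=\bigoplus\OO(-\mu_j)$. For $A\neq0$ the type of $S_A$ is not $\mu$.
\end{lemma}
\begin{proof}
For $j<l$ we have
\[
H^1(\pp^1,\OO(\mu_l-\mu_j))=\C[u,u^{-1}]\big/\big(u^{\mu_j-\mu_l}\C[u]+\C[u^{-1}]\big),
\]
with basis $u^s$ for $0<s<\mu_j-\mu_l$. So the Kodaira--Spencer map at $A=0$ is an isomorphism onto $H^1(\mathcal End\,S_0)$. In a miniversal deformation the locus where $S_A\simeq S_0$ has the origin as an isolated point. By \eqref{homog} this locus is invariant under $\G_m$, so it contains no other point.
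\end{proof}

\begin{construction}\label{chart}
Let $(C,S)$ be a point of $\fB_{i-1}$ and let $E_1,\dots,E_m$ be its tails of type $\mu$. Let $C^o$ be the rest of the curve, $q_a\in C^o$ the attaching points and $S^o=S|_{C^o}$. Identify $(E_a,q_a,S|_{E_a})$ with $(\pp^1,\infty,S_0)$. This gives a frame of $S^o$ at $q_a$.

Choose a smooth affine variety $Y$ with a smooth map to the stack of curves with $m$ extra markings, a bundle, and frames at the extra markings, such that a point $y\in Y$ maps to these data. We keep the notation $C^o$, $q_a$, $S^o$ for the family over $Y$. After shrinking $Y$, choose local equations $x_a$ for the sections $q_a$, and trivializations of $S^o$ near them which extend the frames. Put
\[
U=Y\times(V^+)^m,\qquad T=\G_m^m .
\]
Let $C_U$ be the blow-up of $C^o\times_YU$ along the loci $x_a=t_a=0$. The function $u_a=x_a/t_a$ is a local equation for the strict transform of $q_a$. Let $S_U$ be the subsheaf of the pull-back of $S^o$ defined by $\Lambda_{A_a}$ along $u_a=0$.

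Where $t_a=0$ we get a tail carrying $S_{A_a}$. Where $t_a\neq0$ there is no tail at $q_a$, and $S_U\subset S^o$ is given in the coordinate $x_a$ by the lattice
\begin{equation}\label{lattice}
\Lambda_{t_a^{-1}\cdot A_a}.
\end{equation}
Let $T$ act on $U$ through $(V^+)^m$, and trivially on $C^o$ and $S^o$. By \eqref{homog} the family $(C_U,S_U)$ is $T$-equivariant. We call $U$ a \emph{chart}.
\end{construction}

\begin{lemma}\label{chartsmooth}
After shrinking $Y$, this family defines a smooth representable morphism $[U/T]\to\fB_{i-1}$. The only tails of type $\mu$ in its fibers are the $E_a$ over the loci $v_a=0$.
\end{lemma}
\begin{proof}
The $t_a$ are smoothing parameters of the nodes $q_a$. A deformation which preserves these nodes consists of a deformation of $(C^o,q_a,S^o)$, deformations of the $S|_{E_a}$, and gluing maps at the nodes. The first and the last are supplied by $Y$, and the second by Lemma \ref{versal}. So $U\to\fB_{i-1}$ is smooth at $(y,0)$. The assertion about tails holds near $(y,0)$ by Lemmas \ref{open} and \ref{versal}. Both properties are $T$-invariant, and every invariant neighborhood of $(y,0)$ contains one of the form $Y'\times(V^+)^m$.

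Finally, if $w\in T$ fixes a point and $w_a\neq1$, then $t_a=0$ and $w$ acts nontrivially on $E_a$. This gives representability.
\end{proof}

The construction and the proof of smoothness apply equally to irreducible tails of arbitrary, possibly different, types. We use this only in Section \ref{comparison}.

We will need the sections of $S_U^\vee$ near one of the tails, and we drop the index $a$. For $1\leq s\leq\mu_j$ let $\beta_{js}$ be the polar part in $u$ of the $j$th row of $u^{-s}n_A(u)^{-1}$. It is a polynomial in $u^{-1}=t/x$, so it is a section of $S_U^\vee$ on a neighborhood of the whole tail. The $\beta_{js}$ form an $\OO_U$-basis of $S_U^\vee/p^*S^{o\vee}$. Hence near $q$ we have an exact sequence
\begin{equation}\label{polar}
0\to S^{o\vee}\to p_*S_U^\vee\to\bigoplus_{j,s}\OO_U\,\beta_{js}\to0,
\end{equation}
which stays exact after any base change. Regard $\beta_{js}$ as a polynomial in $x^{-1}$ depending on $v=(t,A)$. Then \eqref{homog} gives
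\begin{equation}\label{betaweight}
\beta_{js}(z\cdot v)=z^s\beta_{js}(v).
\end{equation}

\subsection{Construction of $\tB_i$}
For a chart $U$ put $\widetilde U=Y\times(\widetilde{V^+})^m$, with coordinates $(v'_a,z_a)$ and $v'_a=(t'_a,A'_a)$. There are two maps from $\widetilde U$ to $[U/T]$, given by $z_a\cdot v'_a$ and by $v'_a$. They define two families $(C,S)$ and $(C',S')$, which are identified where all $z_a\neq0$. The second family has no tails of type $\mu$.

\begin{proposition}\label{blowup}
These data glue to morphisms
\[
\fB_{i-1}\xleftarrow{\ \pi\ }\tB_i\xrightarrow{\ \pi'\ }\fB_i
\]
with the following properties.
\begin{enumerate}
\item $\pi$ is a weighted blow-up with normal space $V^+$.
\item $\pi'$ is smooth, and the exceptional divisor $D_i=\{\prod z_a=0\}$ has normal crossings relative to $\pi'$.
\item The curves $C$ and $C'$ have the same contraction $C^c$. There is a unique morphism $\rho:p_*S^\vee\to p'_*S'^\vee$ which is the identity away from $D_i$. In a chart it is the identity on $S^{o\vee}$, and $\rho(\beta_{js})=z^s\beta_{js}(v')$.
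\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The blow-up.} The weighted blow-up of the branch $v_a=0$ is the stack-theoretic Proj of $\bigoplus_\nu I_\nu$, where $I_\nu$ is generated by the monomials in $(t_a,A_a)$ of weight at least $\nu$ (see \cite{qr}). We describe $I_\nu$ without reference to the chart.

Consider an arc $\gamma$ with parameter $\tau$ which is centered on this branch and is transverse to the divisor where the tail $E_a$ persists. Thus $\ord_\tau t_a=1$. Over $\gamma$, contracting $E_a$ produces a surface which is smooth at $q_a$. So $S$ extends uniquely from the complement of $E_a$ to a vector bundle near $q_a$. On the special fiber, this extension and $S^o$ are two lattices at $q_a$ in the same vector space. Call $\gamma$ \emph{admissible} if their relative position is $\mu$. This notion depends only on the family $(C,S)$ and the tail.

In the chart, the extension is the flat limit of the lattices \eqref{lattice}. Since $N_\mu$ is closed in $\Gr^\mu$, the limit lies in $\Gr^\mu$ if and only if $t_a^{-1}\cdot A_a$ is regular, that is, $\ord_\tau A_{jls}\geq s$ for all $j,l,s$. It follows that
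\[
I_\nu=\{f\ :\ \ord_\tau\gamma^*f\geq\nu\text{ for all admissible }\gamma\}.
\]
Indeed, the inclusion $\subset$ is clear. If $f\notin I_\nu$, then its weighted initial form is nonzero at some $v$ with $t\neq0$, and $f$ has order less than $\nu$ on an arc with $v_a=\tau\cdot v$.

The same argument works on any scheme smooth over $U$. So the filtrations coming from two charts agree, branch by branch, on the fiber product of the charts over $\fB_{i-1}$. The stack $\widetilde U$ is the fiber product over $U$ of the blow-ups of the branches, and does not depend on their numbering. Hence it descends, which gives $\pi$ and (1).

\emph{The second family.} The curve $C'$ is the blow-up of the pull-back of $C^c$ along the strict transform of $\mathfrak Z$, which near $q_a$ has equations $x_a=t'_a=0$. This description is intrinsic. The pairs $(C,S)$ and $(C',S')$ are identified away from the preimages of the loci $x_a=z_a=0$. In the smooth total space $C'$ such a preimage is the union of the locus $z_a=x_a/t'_a=0$ and the tail over $z_a=t'_a=0$. It has codimension two. So $S'$ is the unique reflexive extension of $S$ to $C'$, and it descends too. This gives $\pi'$.

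In a chart, $\pi'$ is the composition of the vector bundle
\[
\widetilde U\to[Y\times(V^+\setminus0)^m/T],
\]
which has fiber coordinates $z_a$, with the smooth map of Lemma \ref{chartsmooth}. This proves (2).

\emph{The map $\rho$.} It exists in each chart by \eqref{polar} and \eqref{betaweight}. It is unique because $p'_*S'^\vee$ is flat over $\tB_i$, and so it glues.
\end{proof}

\section{Intermediate stable quotients}\label{quotients}
\subsection{Construction}
\begin{definition}
Let $\fQ^i$ be the stack of data $(C,\sigma:S\to\EE)$ such that $(C,S)\in\fB_i$, the bundle $\EE$ has rank $r$ and degree zero and is trivial on tails, and $\sigma$ is a quotient whose base points have types among $\lambda^1,\dots,\lambda^i$. Let $\fQ$ be defined in the same way, but with $(C,S)\in\fB_{i-1}$.
\end{definition}

The vanishing orders of the minors of $\sigma$ are upper semicontinuous. So the type of a base point can only move later in our list under specialization, and the condition on base points is open. The stack $\fQ$ contains $\fQ^{i-1}$ as the open locus without base points of type $\mu$, and $\fQ^i$ as the open locus without tails of type $\mu$. The bundle $\EE$ descends to the core, so these stacks map to $\fE$. Comparing with Definition \ref{stab}, we find
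\[
\Qb^i=\fQ^i\times_{\fE}\fM .
\]

\begin{lemma}\label{smooth}
The morphisms $\fQ\to\fB_{i-1}$ and $\fQ^i\to\fB_i$ are smooth.
\end{lemma}
\begin{proof}
The obstructions to deforming $(\EE,\sigma)$ along a deformation of $(C,S)$ lie in the cokernel of
\begin{equation}\label{surj}
H^1(\mathcal End\,\EE)\xrightarrow{\ \circ\sigma\ }H^1(\mathcal Hom(S,\EE)).
\end{equation}
The underlying map of sheaves is surjective outside the base points, so \eqref{surj} is surjective.
\end{proof}

\begin{construction}\label{move}
Put $\fR_i=\fQ^{i-1}\times_{\fB_{i-1}}\tB_i$. By Lemma \ref{smooth}, the projection $c:\fR_i\to\fQ^{i-1}$ is a weighted blow-up with normal space $V^+$. Regard $\sigma$ as a section of $p_*S^\vee\otimes\EE$ on $C^c$, and define
\[
c':\fR_i\to\fQ^i,\qquad (C,S,\sigma)\mapsto(C',S',\rho(\sigma)).
\]
To see that the image lies in $\fQ^i$, we describe $c'$ on points. A point of $\fR_i$ is a point of $\fQ^{i-1}$ together with a point $[t':A']$ of the weighted projective space $\pp(V^+)$ for each tail of type $\mu$. At such a tail $z=0$, so $\rho$ kills all the $\beta_{js}$. The restriction of $\sigma$ to the tail is therefore forgotten, and one of two things happens.
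\begin{enumerate}
\item If $t'\neq0$, the tail is removed, and $S^o$ is replaced at the attaching point by the lattice $\Lambda_{t'^{-1}\cdot A'}$.
\item If $t'=0$, the tail is replaced by a tail carrying $S_{A'}\subset\OO^{\oplus k}\subset\EE$, where the second inclusion is constant. Its type comes after $\mu$ in the list.
\end{enumerate}
In both cases a base point of type $\mu$ appears, and the rest of the quotient is unchanged. We call this operation, performed on all tails of type $\mu$, a \emph{move of type $\mu$}. Note that $c'$ is a morphism over $\fE$, that $c'^{-1}(\fQ^{i-1}\cap\fQ^i)$ is the complement of the exceptional divisor, and that $c'$ is an isomorphism over $\fQ^{i-1}\cap\fQ^i$.
\end{construction}

\subsection{Properties}
We show that $c'$ is a weighted blow-up. For this we use a chart of $\fQ$ in which the roles of tails and base points are symmetric.

\begin{construction}\label{qchart}
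Let $\xi$ be a point of $\fQ^i$ and let $P_1,\dots,P_m$ be its base points of type $\mu$. Saturate $S$ in $\EE$ at these points. If $P_a$ lies on a tail of degree $e$, the saturation is constant on that tail; we remove the tail and call the attaching point $q_a$. Otherwise we put $q_a=P_a$. We obtain a curve $C^o$ and a map $\sigma^o:S^o\to\EE$ without base points at the $q_a$. Choose frames of $S^o$ at the $q_a$ in which the lattices of $\xi$ lie in $N_\mu$.

Attach at each $q_a$ a tail carrying $S_0\subset\OO^{\oplus k}\subset\EE$, with the second inclusion constant. The result $\xi_0$ lies in $\fQ$. Indeed, the weights of the core are unchanged. A component of an old tail which has lost degree has gained a node, and it could have degree zero and only two nodes only if it was itself a tail of degree $e$. Let $U$ be a chart at the image of $\xi_0$ in $\fB_{i-1}$.

Consider the stack over $Y$ of bundles $\EE$ on $C^o$ with a generically injective map $S^o\to\EE(e\sum q_a)$. It is smooth over $Y$ by the proof of Lemma \ref{smooth}. Choose a smooth map to it from an affine variety $H$, sending a point $h$ to $\sigma^o$. Trivialize $\EE$ near the $q_a$ in such a way that, at $h$, each $\sigma^o(q_a)$ is the standard inclusion $\sigma_0:\C^k\to\C^r$. Taking polar parts at the $q_a$ gives a map from $H$ to a vector space $P$, and $h$ maps to $0$.

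A polar part is realized by a section if and only if its class in $H^1(\mathcal Hom(S^o,\EE))$ vanishes. By the surjectivity of \eqref{surj} for $\sigma^o$, this class can be cancelled to first order by deforming $\EE$. So, after shrinking, $H\to Y\times P$ is smooth.

Let $B$ be the space of collections $b=(b_{js})$ of vectors in $\C^r$, where $1\leq s\leq\mu_j$ and $b_{js}$ has weight $s$. Map $(V^+\times B)^m$ to $P$ by $(v,b)\mapsto\sum b_{js}\beta_{js}(v)$ on each factor, and put
\[
X_B=H\times_P(V^+\times B)^m .
\]
By \eqref{polar}, a map $S_U\to\EE$ is the same as a meromorphic map $S^o\to\EE$ together with an expression of its polar parts in this form. So near $x_0=(h,0,0)$ the variety $X_B$ is smooth over $U\times_{\fB_{i-1}}\fQ$, and $x_0$ maps to $\xi_0$. The torus $T$ acts trivially on $H$, and by
\[
w(v,b)=(w\cdot v,\,w^{-1}\cdot b)
\]
on each factor. By \eqref{betaweight} the map to $P$ is invariant and the family of quotients is equivariant.

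The chart $X_B$ has superfluous directions, which come from automorphisms of the tails. At $x_0$ a vector $b\in B$ changes the map on a tail from $\sigma_0$ to the matrix with $j$th column $e_j+\sum_sb_{js}u^{-s}$. Two kinds of vectors give trivial deformations of $\xi_0$.
\begin{enumerate}
\item For $j<l$ and $1\leq s\leq\mu_j-\mu_l$, the endomorphism $u^{-s}\epsilon_{lj}$ of $S_0$ vanishes at $\infty$. It gives the vector whose only nonzero entry is $b_{js}=e_l$.
\item Translating the base point to $u=\kappa$ gives the maps $\sigma_0\,\mathrm{diag}((1-\kappa/u)^{\mu_j})$. Their derivative at $\kappa=0$ has entries $b_{j1}=-\mu_je_j$.
\end{enumerate}
These vectors are homogeneous and independent. Choose a graded complement to their span. Its weights are \eqref{wminus}, so we identify it with $V^-$. It is nonzero because $r>k$, and
\begin{equation}\label{dimminus}
\dim V^-=re-\dim\Gr^\mu-1.
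\end{equation}
Finally we put $X=H\times_P(V^+\times V^-)^m$.
\end{construction}

\begin{lemma}\label{symmetric}
After replacing $X$ by the nonvanishing locus of a $T$-invariant function which is nonzero at $x_0$, the following hold.
\begin{enumerate}
\item $X\to U\times(V^-)^m$ is smooth.
\item $[X/T]\to\fQ$ is smooth and representable, and its image contains $\xi$.
\item The preimages of $\fQ^i$ and $\fQ^{i-1}$ are, respectively,
\[
X^+=\{v_a\neq0\text{ for all }a\},\qquad X^-=\{b_a\neq0\text{ for all }a\}.
\]
\item The loci $b_a=0$ are irreducible.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $X$ is affine and $x_0$ is fixed, every invariant neighborhood of $x_0$ contains one of the stated form. So it suffices to work near $x_0$.

The map in (1) is a base change of $H\to Y\times P$. In particular the loci $b_a=0$ are smooth, which gives (4). The directions removed in passing from $X_B$ to $X$ lie in the kernel of the differential of $X_B\to\fQ$ at $x_0$. So $X\to\fQ$ is still smooth at $x_0$. Representability follows from Lemma \ref{chartsmooth}. By the choice of frames, $\xi$ is the image of a point $(h,v,0)$. Its orbit has $x_0$ in its closure, so it survives the shrinking. This proves (2).

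The description of $X^+$ follows from Lemma \ref{chartsmooth}. For $X^-$, let $\Sigma$ be the stack of objects of $\fQ$ with a chosen base point of type $\mu$. Saturating at that point makes $\Sigma$ an open substack of a $\Gr^\mu$-bundle over the stack of quotients of degree $d-e$ with one more smooth point. The proof of Lemma \ref{smooth} applies to the latter stack. So $\Sigma$ is smooth, and by Riemann--Roch and \eqref{dimminus}
\[
\dim\fQ-\dim\Sigma=re-1-\dim\Gr^\mu=\dim V^- .
\]
The map $\Sigma\to\fQ$ is finite, because within $\fQ$ a base point of type $\mu$ can only specialize to another one. It has $m$ points over $\xi_0$. So the germ at $x_0$ of the locus with a base point of type $\mu$ is a union of $m$ irreducible germs of codimension $\dim V^-$. It contains the $m$ distinct loci $b_a=0$, which have the same codimension. Hence it is their union.
\end{proof}

\begin{proposition}\label{second}
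The morphism $c':\fR_i\to\fQ^i$ is a weighted blow-up with normal space $V^-$. Over $X^+$ it is the pull-back of $(\widetilde{V^-})^m\to(V^-)^m$. Moreover, $\fQ^i\to\fE$ is separated and of Deligne--Mumford type.
\end{proposition}
\begin{proof}
Over a scheme mapping to $\fE$, the stack $\fQ^0$ is a substack of the stack of stable maps to the Grassmann bundle of $\EE$ over the core. So the last assertion holds for $\fQ^0$. We assume it for $\fQ^{i-1}$. Then it holds for $\fR_i$. Since $\fQ^i\to\fE$ has separated diagonal, $c'$ is separated and of Deligne--Mumford type.

Let $Z$ be the variety of tuples $(h',(v'_a,z_a,b_a)_a)$ with all $v'_a\neq0$ and all $b_a\neq0$, such that $(h',z\cdot v',b)\in X$. The pairs $(z\cdot v',b)$ and $(v',z\cdot b)$ have the same $T$-invariants, so this is equivalent to $(h',v',z\cdot b)\in X$. Let $(w_1,w_2)\in T\times T$ act by
\[
(v',z,b)\mapsto(w_1\cdot v',\ w_1^{-1}w_2^{-1}z,\ w_2\cdot b),
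\]
and put $\mathcal Z=[Z/T\times T]$. We get morphisms
\[
[X^-/T]\xleftarrow{\ (z\cdot v',\,b)\ }\mathcal Z\xrightarrow{\ (v',\,z\cdot b)\ }[X^+/T].
\]
The first is the weighted blow-up of the loci $v_a=0$. The second is the weighted blow-up of the loci $b_a=0$.

By the definition of $\fR_i$, the first morphism identifies $\mathcal Z$ with $\fR_i\times_{\fQ^{i-1}}[X^-/T]$. By Proposition \ref{blowup}, the map $c'$ replaces the pair with parameter $z\cdot v'$ by the pair with parameter $v'$, and multiplies $b_{js}$ by $z^s$. So the second morphism lies over $c'$, and we obtain
\[
\Phi:\mathcal Z\to\mathcal Z':=\fR_i\times_{\fQ^i}[X^+/T].
\]
We claim that $\Phi$ is an isomorphism.

Both stacks are smooth over $\fR_i$, hence smooth. The morphism $\Phi$ is representable because $\mathcal Z\to\fR_i$ is. It is proper because $\mathcal Z$ is proper and $\mathcal Z'$ is separated over $[X^+/T]$. Away from the exceptional divisor of $\fR_i$ both sides are $[(X^+\cap X^-)/T]$, so $\Phi$ is birational and surjective. A proper birational morphism of smooth algebraic spaces which contracts no divisor is an isomorphism. So it remains to show that the irreducible divisors $z_a=0$ are not contracted.

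The image of $\{z_a=0\}$ lies in some component $D$ of the preimage in $\mathcal Z'$ of the exceptional divisor. By surjectivity, $D$ is the image of some $\{z_{a'}=0\}$, so $D$ lies over $\{b_{a'}=0\}\subset X^+$. Since $\{z_a=0\}$ maps onto $\{b_a=0\}$, we have $a'=a$. This proves the claim.

The stacks $[X^+/T]$ cover $\fQ^i$, so $c'$ is a weighted blow-up. In particular it is proper and surjective. As $\fR_i$ is separated over $\fE$, so is $\fQ^i$. The relative automorphism groups are then proper and affine, hence finite.
\end{proof}

\begin{corollary}\label{proper}
Each $\Qb^i$ is a proper Deligne--Mumford stack.
\end{corollary}
\begin{proof}
This holds for $\Qb^0=\Mb$. The pull-back of $\fR_i$ along $\iota$ is proper over $\Qb^{i-1}$, and is proper and surjective over $\Qb^i$. So $\Qb^i$ is proper by induction. Its automorphism groups are affine, since the curves are polarized by powers of $\omega_C(\sum p_j)$ and $\det S^\vee$. They are therefore finite.
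\end{proof}

\begin{example}
Let $k=d=2$, so that the list is $(1,0)$, $(2,0)$, $(1,1)$. In the first and last steps $V^+=\A^1$, and $c$ is an isomorphism. In the middle step $V^+$ has weights $(1,1)$, while $V^-$ has $r-2$ weights equal to $1$ and $r-1$ weights equal to $2$. This step accounts for the indeterminacy found in \cite{pr,man}.
\end{example}

\subsection{Obstruction theories}\label{obs}
The morphism $\iota$ is a representable morphism of smooth stacks. So if $\mathfrak X\to\fE$ has smooth source and $\mathfrak X\times_\fE\fM$ is Deligne--Mumford, this fiber product has a perfect obstruction theory, with virtual class $\iota^![\mathfrak X]$. Here $\iota^!$ is the virtual pull-back of \cite{vp}. Chow groups have rational coefficients, and we restrict to an open substack of $\fE$ of finite type containing the relevant trivial bundles. We set
\[
[\Qb^i]^{\vv}=\iota^![\fQ^i].
\]

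Let $\varpi$ denote the universal curve. The relative tangent complex of $\iota$ is $R\varpi_*\mathcal End(\OO^{\oplus r})$, and on $\Qb^i$ the deformation theory of Lemma \ref{smooth} gives a triangle
\[
R\varpi_*\mathcal End(\OO^{\oplus r})\to R\varpi_*(S^\vee)^{\oplus r}\to T_{\fQ^i/\fB_i}.
\]
By the functoriality of virtual pull-backs \cite{vp}, our class is the one defined by the dual obstruction theory $R\varpi_*(S^\vee)^{\oplus r}$ relative to the stack of bundles. For $i=0$ and $i=N$ this is the usual virtual class \cite{man}.

\section{Comparison of the two compactifications}\label{comparison}
\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Corollary \ref{proper} together with Section \ref{obs}. Part (2) is Construction \ref{move} together with Proposition \ref{second}.

For (3), given $0\leq i<i'\leq N$ put
\[
\tB_{i,i'}=\tB_{i+1}\times_{\fB_{i+1}}\dots\times_{\fB_{i'-1}}\tB_{i'},\qquad
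\fR_{i,i'}=\fR_{i+1}\times_{\fQ^{i+1}}\dots\times_{\fQ^{i'-1}}\fR_{i'}.
\]
We also put $\tB_{i,i}=\fB_i$ and $\fR_{i,i}=\fQ^i$. Each $c$ is a base change of $\pi$, and each $c'$ lies over $\pi'$. Therefore
\begin{equation}\label{basechange}
\fR_{i,i'}=\fQ^i\times_{\fB_i}\tB_{i,i'} .
\end{equation}
As all the $\pi'$ are smooth, so is $\tB_{i,i'}\to\fB_{i'}$. By Lemma \ref{smooth}, $\fR_{i,i'}\to\fB_{i'}$ is smooth as well. In particular $\fR=\fR_{0,N}$ is smooth.

The first projection is the composition of the maps $\fR_{0,i}\to\fR_{0,i-1}$. Each is the base change of $\tB_i\to\fB_{i-1}$ along the smooth map $\fR_{0,i-1}\to\fB_{i-1}$, so it is a weighted blow-up.

The second projection is the composition of the maps $\fR_{i-1,N}\to\fR_{i,N}$. By \eqref{basechange}, each is the base change of $c':\fR_i\to\fQ^i$ along $\tB_{i,N}\to\fB_i$. The latter map need not be flat. However, by Lemmas \ref{chartsmooth} and \ref{symmetric}, the map
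\[
X^+\to\fB_i\times(V^-)^m
\]
is smooth. Since $\tB_{i,N}$ is smooth, the charts $X^+\times_{\fB_i}\tB_{i,N}$ of $\fR_{i,N}$ are still smooth over $(V^-)^m$. By Proposition \ref{second}, $\fR_{i-1,N}\to\fR_{i,N}$ is a weighted blow-up with normal space $V^-_{\lambda^i}$.

The equations $t_a=z_at'_a$ show that the preimage under $\pi$ of the divisor of singular curves is the union of $D_i$ and its preimage under $\pi'$. By Proposition \ref{blowup}, the preimages of $D_1,\dots,D_N$ in $\fR$ have normal crossings relative to $\fB_N$. The divisor of singular curves in $\fB_N$ has normal crossings. This completes (3).

For (4), the stack $\Rb$ is proper and of Deligne--Mumford type over $\Mb$, and Section \ref{obs} gives $[\Rb]^{\vv}=\iota^![\fR]$. The projections of $\fR$ are proper and birational, so they preserve fundamental classes. The formulas follow because $\iota^!$ commutes with proper push-forward (see \cite{vp}, and \cite[Appendix B]{bs} for push-forward along morphisms of Deligne--Mumford type).
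\end{proof}

\begin{theorem}\label{limits}
Let $f$ be a stable map.
\begin{enumerate}
\item The set $c_2(c_1^{-1}(f))$ consists of the stable quotients obtained from $f$ by successive moves of types $\lambda^1,\dots,\lambda^N$. If $g=0$, these are exactly the limits in $\Qb$ of the families of maps from smooth curves which tend to $f$ in $\Mb$.
\item Suppose that all tails of $f$ are irreducible, of types $\mu^{(1)},\dots,\mu^{(m)}$ and attached at $q_1,\dots,q_m$. Then $c_2(c_1^{-1}(f))$ consists of the subsheaves $\hat S\subset S|_{\hat C}\subset\OO^{\oplus r}$ which agree with $S$ away from the $q_a$, and whose lattices at the $q_a$ lie in
\[
\overline N_{\mu^{(1)}}\times\dots\times\overline N_{\mu^{(m)}}.
\]
The frames at the $q_a$ are given by splittings of $S$ on the tails.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion is Construction \ref{move}. If $g=0$, the maps from smooth curves are dense in the proper stack $\Rb$ by Theorem \ref{main}. So the image of $\Rb$ in $\Mb\times\Qb$ is the closure of the image of this locus, which proves (1).

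For (2), take a chart $U\to\fB_0$ as in Construction \ref{chart}, using all the tails of $f$. Then $C^o$ is the core. By \eqref{basechange}, $c_1^{-1}(f)$ is the fiber over $(y,0)$ of the proper birational map $U\times_{\fB_0}\tB_{0,N}\to U$. On its source we have a bundle $\hat S$ on $C^o$, pulled back from $\fB_N$. It agrees with $S_U$ away from the loci $x_a=t_a=0$.

Every point of the fiber is the center of an arc on which no $t_a$ vanishes identically. Along the arc, $\hat S$ is the unique locally free extension of $S_U$ across the $q_a$. So its special fiber is given by the limits of the lattices \eqref{lattice}, and these lie in $\overline N_{\mu^{(a)}}$. The map $\hat S\to\OO^{\oplus r}$ agrees with $f$ away from the $q_a$.

Conversely, every point of $\overline N_\mu$ is the limit of lattices $\Lambda_{A(\tau)}$ with $A(\tau)$ meromorphic. For $\nu\gg0$ the arc $(t,A)=(\tau^\nu,\tau^\nu\cdot A(\tau))$ is centered at $0$ and has this limit. Choosing such an arc for each tail and lifting it by properness gives the required point of $c_1^{-1}(f)$.
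\end{proof}

In genus zero $\Mb$ is smooth over the stack of bundles. So the space $\overline{MQ}$ of \cite{man}, formed with the reduced structure on the component $\widetilde{\mathfrak{Bun}}$ used there, is the closure in $\Mb\times_{\fM}\Qb$ of the graph of the rational map. We end by showing that $\Rb$ cannot be replaced by this closure.

\begin{proposition}\label{nonlci}
Let $g=0$, $k=2$ and $d\geq3$. The closure $\overline{MQ}$ of the graph is not a local complete intersection. Hence it has no perfect obstruction theory of rank $\dim\Mb$.
\end{proposition}
\begin{proof}
Let $f$ be a stable map with exactly one tail, of type $(3,0)$. Let $U$ be a chart for it, with coordinates $t$, $A_1$, $A_2$ of weights $1,1,2$. Let $W$ be a scheme which is \'etale over $U\times_{\fB_0}\Mb$ and contains a point over $f$.

Modulo $x^3$, the lattice \eqref{lattice} is generated by $e_2+(a_1x+a_2x^2)e_1$, where $a_s=A_s/t^s$. Up to sign and repetition, its nonzero Pl\"ucker coordinates are $1$, $a_1$, $a_1^2$ and $a_2$. So the closure of the graph of this lattice is the ordinary blow-up $W'\to W$ of the ideal
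\[
(t^2,\ tA_1,\ A_1^2,\ A_2).
\]
This is the coarse space of the weighted blow-up, so it is normal.

On the core over $W'$ we have a bundle $\hat S\subset S^o$. The map $\hat S\to\OO^{\oplus r}$ is defined outside the locus $x=t=0$, which has codimension two, so it extends. This defines a proper $W$-morphism from $W'$ to the relative Quot scheme of $\OO^{\oplus r}$. It is a monomorphism: over any $W$-scheme, $\hat S$ is recovered from its image by means of the injection $\sigma:S^o[x^{-1}]\to\OO^{\oplus r}[x^{-1}]$. So it is a closed immersion, and $W'=W\times_{\Mb}\overline{MQ}$.

The affine chart of $W'$ corresponding to the generator $A_2$ is smooth over
\[
\operatorname{Spec}\C\big[t,\,A_1,\,A_2,\,t^2/A_2,\,tA_1/A_2,\,A_1^2/A_2\big],
\]
and contains a point over the origin. Substituting $t=zt'$, $A_1=za'$ and $A_2=z^2$ turns the six generators into the quadratic monomials in $z,t',a'$. So this is the cone over the Veronese surface, which is not Gorenstein.

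Finally, a Deligne--Mumford stack with a perfect obstruction theory of rank equal to its dimension is locally cut out in a smooth variety by the expected number of equations. It is therefore a local complete intersection.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bs} Y. Bae, J. Schmitt, Chow rings of stacks of prestable curves I (with an appendix joint with J. Skowera). Forum Math. Sigma {\bf 10} (2022), e28.
\bibitem{bck} A. Bertram, I. Ciocan-Fontanine, B. Kim, Two proofs of a conjecture of Hori and Vafa. Duke Math. J. {\bf 126} (2005), 101--136.
\bibitem{cc} D. Chen, I. Coskun, Stable base locus decompositions of Kontsevich moduli spaces. Michigan Math. J. {\bf 59} (2010), 435--466.
\bibitem{ckm} I. Ciocan-Fontanine, B. Kim, D. Maulik, Stable quasimaps to GIT quotients. J. Geom. Phys. {\bf 75} (2014), 17--47.
\bibitem{vp} C. Manolache, Virtual pull-backs. J. Algebraic Geom. {\bf 21} (2012), 201--245.
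\bibitem{man} C. Manolache, Stable maps and stable quotients. Compos. Math. {\bf 150} (2014), 1457--1481.
\bibitem{mo} A. Marian, D. Oprea, Virtual intersections on the Quot scheme and Vafa--Intriligator formulas. Duke Math. J. {\bf 136} (2007), 81--113.
\bibitem{mop} A. Marian, D. Oprea, R. Pandharipande, The moduli space of stable quotients. Geom. Topol. {\bf 15} (2011), 1651--1706.
\bibitem{mm} A. Musta\c{t}\u{a}, M. A. Musta\c{t}\u{a}, Intermediate moduli spaces of stable maps. Invent. Math. {\bf 167} (2007), 47--90.
\bibitem{pr} M. Popa, M. Roth, Stable maps and Quot schemes. Invent. Math. {\bf 152} (2003), 625--663.
\bibitem{qr} M. H. Quek, D. Rydh, Weighted blow-ups. Preprint.
\bibitem{ste} S. Stephens, Strictly semistable quasimaps on the wall. arXiv:2606.13783.
\bibitem{th} M. Thaddeus, Geometric invariant theory and flips. J. Amer. Math. Soc. {\bf 9} (1996), 691--723.
\bibitem{toda} Y. Toda, Moduli spaces of stable quotients and wall-crossing phenomena. Compos. Math. {\bf 147} (2011), 1479--1518.
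\bibitem{zhou} Y. Zhou, Quasimap wall-crossing for GIT quotients. Invent. Math. {\bf 227} (2022), 581--660.
\bibitem{zhu} X. Zhu, An introduction to affine Grassmannians and the geometric Satake equivalence. In: Geometry of moduli spaces and representation theory, IAS/Park City Math. Ser. {\bf 24}, Amer. Math. Soc., 2017, 59--154.
\end{thebibliography}
\end{document}
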